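\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,array,enumitem}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{exa}[teo]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\pe}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\bE}{\boldsymbol E}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}

\title{Sharp conditions for the diffraction of\\ randomly perturbed atomic measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider an atomic measure on $\R^d$ whose atoms are displaced independently, or replaced by independent random marks. Antezana and Scazzola determined when the perturbed measure has an autocorrelation, assuming that the background is translation bounded and that the marks have uniformly bounded total variation. We remove both assumptions. On a translation bounded background, their criterion and their diffraction formula hold almost surely, along all radii, as soon as the total variation measure of a mark has finite mean mass and a locally finite mean autocorrelation. For positive weights and marks these two conditions are also necessary, unless the diagonal energy has density zero. Without translation boundedness, the criterion holds for every point set with an autocorrelation and every displacement law with a moment of order $d/2$, and no weaker moment suffices. For unbounded positive weights, the optimal growth is $|p|^{d/2}/\log\log|p|$ and the optimal moment is $|\xi|^{d/2}\sqrt{\log|\xi|}$. For bounded complex weights and absolutely continuous laws with a moment of order $d/2$, we show that there is exactly one further obstruction to existence.
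\end{abstract}

\tableofcontents

\section{Introduction}

The diffraction of a configuration of scatterers is the Fourier transform of its autocorrelation \cite{BG}. Independent displacements of the scatterers model thermal motion, and independent marks model vacancies, random amplitudes and clusters. In both cases one expects the original diffraction to be multiplied by a continuous factor and a diffuse term to be added. Results of this kind were proved by Hof \cite{Hof}, by Baake, Birkner and Moody \cite{BBM} and, recently, by Antezana and Scazzola \cite{AS}. The last authors discovered that the perturbation can destroy the autocorrelation, and they identified the quantity responsible for this.

Their theorems assume that the background is translation bounded and that the marks are uniformly bounded. The first assumption excludes a typical Poisson sample, and also a lattice that has already undergone Gaussian displacements. The second excludes Gaussian amplitudes and Poisson clusters. How much of these assumptions is needed? We show that they can be replaced by much weaker conditions, and that the new conditions are sharp.

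Let $B_R(x)$ be the closed ball, $B_R=B_R(0)$ and $v_R=m_d(B_R)$, where $m_d$ is Lebesgue measure. For a Radon measure $\nu$ put $\nu_R=\nu|_{B_R}$, $\widetilde\nu(H)=\overline{\nu(-H)}$ and
\[
 \gamma_\nu^{(R)}=\frac{\nu_R*\widetilde{\nu_R}}{v_R},\qquad R\ge1 .
\]
The \emph{autocorrelation} $\gamma_\nu$ is the vague limit of these measures as $R\to\infty$ through all radii, if it exists. A \emph{background} is a purely atomic complex Radon measure
\[
 \mu=\sum_{p\in X}\mu(p)\,\delta_p,\qquad \mu(p)\ne0 .
\]
The countable set $X$ need not be locally finite. Following \cite{AS}, we set
\[
 e_R=\frac1{v_R}\sum_{p\in X\cap B_R}|\mu(p)|^2,\qquad \bE=\lim_{R\to\infty}e_R,
\]
and call $\bE$, when it exists, the \emph{diagonal energy density}. For a point set with unit weights it is the ordinary density.

We measure the size of $\nu$ through the function $g_\nu(x)=|\nu|(B_1(x))$. Thus $\nu$ is \emph{translation bounded} (TB) when $g_\nu$ is bounded. In place of the supremum we use mean squares:
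\[
 \|\nu\|_1=|\nu|(\R^d),\qquad \|\nu\|_2=\|g_\nu\|_{L^2},\qquad
 [\nu]_R=\frac{\|\nu_R\|_2}{\sqrt{v_R}},\qquad [\nu]=\limsup_{R\to\infty}\,[\nu]_R .
\]

\subsection{Main results}

Let $(\Theta_p)_{p\in X}$ be independent copies of a random finite complex measure $\Theta$, the \emph{mark}, and let $\tau_p$ denote translation by $p$. The perturbed measure is
\[
 \mu_\Theta=\sum_{p\in X}\mu(p)\,\tau_p\Theta_p .
\]
The assertion that $\mu_\Theta$ has an autocorrelation always includes the local finiteness of $|\mu|_{|\Theta|}=\sum_p|\mu(p)|\,\tau_p|\Theta_p|$. When $\Theta=\delta_\xi$ for a random vector $\xi$ with law $P$, we write $\mu_\xi=\sum_p\mu(p)\delta_{p+\xi_p}$.

\paragraph{Existence of the displaced autocorrelation.}
The first result makes no assumption on the positions of the atoms.

\begin{teo}\label{thm:disp}
Let $\mu$ have bounded weights and an autocorrelation. Suppose that $P$ is not a point mass, that $\E|\xi|^{d/2}<\infty$, and that either $\mu\ge0$ or $P$ is absolutely continuous. If $\bE$ exists and $[\mu]<\infty$, then almost surely
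\begin{equation}\label{eq:hof}
 \gamma_{\mu_\xi}=\gamma_\mu*P*\widetilde P+\bE\,(\delta_0-P*\widetilde P).
\end{equation}
Otherwise, almost surely $\mu_\xi$ has no autocorrelation.
\end{teo}

For $\mu\ge0$, the existence of $\gamma_\mu$ already gives $[\mu]<\infty$. Hence \eqref{eq:hof} holds for every point set that has a density and an autocorrelation. For complex weights, $[\mu]=\infty$ is a second obstruction, which cannot be seen among TB measures (Example~\ref{ex:second}). The absolute continuity of $P$ cannot be omitted for complex weights (Example~\ref{ex:dipole}).

With no moment condition, and even if $\gamma_\mu$ does not exist, there is still an exact deterministic criterion.

\begin{teo}\label{thm:mean}
Let $\mu$ have bounded weights, and suppose that either $\mu\ge0$ or $P$ has no atoms. If $[\,|\mu|*P]<\infty$ and $\E\gamma^{(R)}_{\mu_\xi}$ converges vaguely, then almost surely $\gamma_{\mu_\xi}$ exists and equals this limit. Otherwise, almost surely $\mu_\xi$ has no autocorrelation.
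\end{teo}

\paragraph{Independent marks and corrected limits.}
Our basic condition on the mark is
\begin{equation}\label{M}
 \E\|\Theta\|_1<\infty\qquad\text{and}\qquad \E\|\Theta\|_2^2<\infty. \tag{M}
\end{equation}
The second half says that $\E(|\Theta|*\widetilde{|\Theta|})$ is locally finite. So \eqref{M} is exactly what is needed to define, by absolutely convergent integrals, the three objects
\[
 \kappa=\E\Theta*\widetilde{\E\Theta},\qquad M=\E(\Theta*\widetilde\Theta),\qquad
 \varphi_\Theta(\lambda)=\E\,\widehat\Theta(\lambda),
\]
where $\widehat\Theta(\lambda)=\int \mathrm e^{-2\pi i\langle\lambda,x\rangle}d\Theta(x)$. For unbounded weights we use the growth condition
\begin{equation}\label{W}
 |\mu(p)|=O\bigl(h(|p|)\bigr)\quad(|p|\to\infty),\qquad h(R)=\frac{R^{d/2}}{\log\log R}. \tag{W}
\end{equation}
Finally, we call $\mu$ \emph{shell regular} if
\[
 \lim_{\eps\to0^+}\limsup_{R\to\infty}R^{-d/2}\,\|\mu_{(1+\eps)R}-\mu_R\|_2=0 .
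\]
Every TB measure is shell regular, and so is every positive measure with an autocorrelation (Lemma~\ref{lem:shell}).

\begin{teo}\label{thm:main}
Assume one of the following.
\begin{enumerate}[label=\textup{(\Alph*)}]
\item $\mu$ is TB and $\Theta$ satisfies \eqref{M}.
\item $\mu$ is shell regular with bounded weights, and $\E\int(1+|x|)^{d/2}\,(g_\Theta+g_\Theta^2)\,dx<\infty$.
\item $\mu$ is shell regular and satisfies \eqref{W}, $\|\Theta\|_1$ is bounded by a constant, and
\[
 \E\int|x|^{d/2}\sqrt{\log(2+|x|)}\;d|\Theta|(x)<\infty .
\]
\end{enumerate}
Then, almost surely, $|\mu|_{|\Theta|}$ is locally finite, the family $\{\gamma^{(R)}_{\mu_\Theta}\}_{R\ge1}$ is uniformly TB, and
\begin{equation}\label{eq:main}
 \Delta_R:=\gamma^{(R)}_{\mu_\Theta}-\gamma^{(R)}_\mu*\kappa-e_R\,(M-\kappa)\xrightarrow[R\to\infty]{}0
\end{equation}
vaguely and in $\mathcal S'(\R^d)$. Moreover, $\Delta_R(f)\to0$ almost surely for each fixed bounded Borel function $f$ with bounded support.
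\end{teo}

\begin{cor}\label{cor:main}
Assume \textup{(A)}, \textup{(B)} or \textup{(C)}, and suppose that $\gamma_\mu$ exists. The following statements hold almost surely.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\bE$ exists, then
\[
 \gamma_{\mu_\Theta}=\gamma_\mu*\kappa+\bE\,(M-\kappa),\qquad
 \widehat{\gamma_{\mu_\Theta}}=|\varphi_\Theta|^2\,\widehat{\gamma_\mu}+\bE\,\Var(\widehat\Theta)\,m_d,
\]
and $\widehat{\gamma^{(R)}_{\mu_\Theta}}\to\widehat{\gamma_{\mu_\Theta}}$ in $\mathcal S'(\R^d)$.
\item If $\bE$ does not exist and $\Theta$ is not deterministic, then $\mu_\Theta$ has no autocorrelation.
\item If $\E\Theta$ has no atoms and $c=\E\sum_x|\Theta(\{x\})|^2>0$, then, in $\mathcal S'(\R^d)$,
\[
 \widehat{\gamma^{(R)}_{\mu_\Theta}}-\frac1{c\,v_R}\sum_{x\in B_R}|\mu_\Theta(\{x\})|^2\,\Var(\widehat\Theta)\,m_d
 \longrightarrow|\varphi_\Theta|^2\,\widehat{\gamma_\mu}.
\]
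In particular, one realization determines $\widehat{\gamma_\mu}$ if the law of $\Theta$ is known and $\varphi_\Theta$ has no zeros.
\end{enumerate}
\end{cor}

Condition \eqref{M} is strictly weaker than $\E\|\Theta\|_1^2<\infty$. On $\R$, for instance, a chain $\Theta=\delta_1+\dots+\delta_N$ satisfies \eqref{M} whenever $\E N<\infty$. If $\E N^2=\infty$, the diffuse density $\Var(\widehat\Theta)$ is locally integrable but unbounded.

\paragraph{Sharpness.}
For positive data, case (A) is a characterization.

\begin{teo}\label{thm:iff}
Let $\mu\ge0$ be a TB background with an autocorrelation and with $\limsup_Re_R>0$. Let $\Theta$ be a non-deterministic random positive Radon measure, possibly of infinite mass. If \eqref{M} holds and $\bE$ exists, then almost surely $\mu_\Theta$ has an autocorrelation. Otherwise, almost surely it has none.
\end{teo}

The spatial moments in (B) and (C), and the growth \eqref{W}, are optimal already for displacements.

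\begin{teo}\label{thm:sharp}
Let $\psi:[0,\infty)\to[0,\infty)$ be a Borel function.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\mu\ge0$ has bounded weights and is not TB, then for some law $P$ the measure $\mu_\xi$ is almost surely not locally finite.
\item If $\liminf_{t\to\infty}\psi(t)/t^{d/2}=0$, there are a background $\mu$ with unit weights, $\gamma_\mu=\delta_{\Z^d}$ and $\bE=1$, and a law with $\E\psi(|\xi|)<\infty$, such that almost surely $\mu_\xi$ is locally finite and has no autocorrelation.
\item If $\liminf_{t\to\infty}\psi(t)/(t^{d/2}\sqrt{\log t})=0$, the same is true with positive weights satisfying \eqref{W} in place of unit weights.
\item If $\psi(t)\to\infty$, there is a background $\mu\ge0$ with locally finite support, $\gamma_\mu=\delta_0$, $\bE=0$ and $\mu(p)=o\bigl(\psi(|p|)h(|p|)\bigr)$, such that, for every compactly supported law other than a point mass, almost surely $\mu_\xi$ has no autocorrelation.
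\end{enumerate}
\end{teo}

We do not claim that \eqref{M} is necessary for complex marks. For general marks on backgrounds that are not TB, we give sufficient conditions only.

\subsection{Relation with previous results}

Table~\ref{tab} compares the results for fixed backgrounds.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{@{}l>{\raggedright\arraybackslash}p{5.1cm}>{\raggedright\arraybackslash}p{4.2cm}>{\raggedright\arraybackslash}p{3cm}@{}}
\hline
 & Background & Perturbation & Almost-sure limit\\ \hline
\cite{Hof} & uniformly discrete set with a frequency condition & $\E|\xi|<\infty$ & vague\\
\cite[Thm.~2]{BBM} & set of finite local complexity & $\E\|\Theta\|_1^2<\infty$ & vague, along a subsequence\\
\cite{AS} & TB, locally finite support & $\|\Theta\|_1\le C$ & $\mathcal S'$, all radii\\
Here & TB & condition \eqref{M} & $\mathcal S'$, all radii\\
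Here & any point set with an autocorrelation & $\E|\xi|^{d/2}<\infty$, or marks as in (B) & $\mathcal S'$, all radii\\ \hline
\end{tabular}
\caption{Hypotheses and modes of convergence.}\label{tab}
\end{table}

The closest work is \cite{AS}. The role of $\bE$, the form of the corrected limit and the use of the observed weights for recovery all come from that paper, and the formulas for point sets go back to \cite{Hof,BBM}. Our contribution is their range of validity. Case (A) contains the existence criterion, the uniform bound and the diffraction formulas of \cite{AS}. It also removes the subsequence from \cite[Thm.~2]{BBM}, under a weaker moment condition. The proofs below do not use the results of \cite{AS}.

When the background is itself sampled from a stationary ergodic process, translation boundedness can be avoided by means of the ergodic theorem; see \cite[Sec.~5]{BBM} and \cite{LS}. Here the background is a single fixed measure. Linear statistics of perturbed crystalline measures are treated in \cite{AS2}.

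Several of our tools are borrowed. Concentration estimates for random diffraction were proved by K\"ulske \cite{Kul} for separated backgrounds. The seminorm $[\,\cdot\,]$ is of Besicovitch type; see \cite{LSS} for the use of such seminorms in diffraction. Combining a dense class with a maximal inequality is the usual scheme of pointwise ergodic theory. In Section~\ref{sec:tails} we also use a random selection in the manner of Maurey's empirical method, the counting function of Jamison, Orey and Pruitt \cite{JOP}, and an exponential supermartingale of Freedman \cite{Fr}.

\subsection{Organization of the paper}

Section~\ref{sec:prelim} contains the elementary inequalities. Section~\ref{sec:window} treats bounded marks with bounded support and reduces the general case to a tail estimate, which is proved in Section~\ref{sec:tails}. Theorem~\ref{thm:main}, Corollary~\ref{cor:main} and Theorem~\ref{thm:iff} follow in Section~\ref{sec:auto}. Theorems~\ref{thm:disp} and~\ref{thm:mean} are proved in Section~\ref{sec:disp}, and Theorem~\ref{thm:sharp} in Section~\ref{sec:ex}.

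\section{Preliminaries}\label{sec:prelim}

We write $Q=[-1/2,1/2)^d$ and $[\nu]_*=\sup_{R\ge1}[\nu]_R$. A \emph{test function} is a bounded Borel function with bounded support. Constants implied by $\lesssim$ may depend on $d$ and on the fixed data of the statement being proved, but not on $R$. Any further independence that we need is stated.

\subsection{Mean-square norms of measures}

The quantities $\|\cdot\|_2$ and $[\,\cdot\,]$ are subadditive and increase with $|\nu|$, and $\|\cdot\|_2$ is translation invariant. We use them also for positive Borel measures, allowing the value $\infty$. Minkowski's inequality, a covering argument and the Cauchy--Schwarz inequality give, for bounded Borel sets $H$,
\begin{equation}\label{eq:basic}
 \|\nu*\sigma\|_2\le\|\nu\|_2\|\sigma\|_1,\qquad
 \|\nu\|_2^2\asymp\sum_{k\in\Z^d}|\nu|(Q+k)^2,\qquad
 v_1|\nu|(H)\le m_d(H+B_1)^{1/2}\|\nu\|_2 .
\end{equation}
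In particular $\|\sigma\|_2\le\sqrt{v_1}\,\|\sigma\|_1$. If $[\nu]<\infty$, then $\nu$ is locally finite and $[\nu]_*<\infty$. Since $\|\nu_R\|_2$ increases with $R$, we have $[\nu]\le2^{d/2}\limsup_j[\nu]_{2^j}$. From $\|(\tau_u\nu)_R\|_2\le\|\nu_{R+|u|}\|_2$ we get
\begin{equation}\label{eq:conv}
 [\nu*\sigma]_R\le[\nu]_*\int(1+|u|/R)^{d/2}\,d|\sigma|(u).
\end{equation}

Let $\phi=\one_{B_1}*\one_{B_1}\in C_c(\R^d)$. Then
\[
 (|\nu|*\widetilde{|\sigma|})(\phi(\cdot-z))=\int g_\nu(x+z)\,g_\sigma(x)\,dx .
\]
Hence $[\nu]_R^2=\gamma^{(R)}_{|\nu|}(\phi)$, and $v_1e_R\le[\mu]_R^2$. Since $\phi$ is bounded below on $B_1$, we also obtain
\begin{equation}\label{eq:CS}
 \sup_z\,(|\nu|*\widetilde{|\sigma|})(B_r(z))\le C_r\|\nu\|_2\|\sigma\|_2 .
\end{equation}
Consequently, $\{\gamma^{(R)}_\nu\}_{R\ge1}$ is uniformly TB when $[\nu]<\infty$, and for every test function $f$,
\begin{equation}\label{eq:cont}
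 |\gamma^{(R)}_\nu(f)-\gamma^{(R)}_\sigma(f)|\le C_f\,[\nu-\sigma]_R\,([\nu]_R+[\sigma]_R).
\end{equation}
For a uniformly TB family, vague convergence can be checked on a countable subset of $C_c(\R^d)$, and it implies convergence in $\mathcal S'(\R^d)$.

\begin{lem}\label{lem:shell}
TB measures and positive measures with an autocorrelation are shell regular. If $\mu$ is shell regular, then $[\mu]<\infty$ and $\sup_x|\mu_R|(B_s(x))=o(R^{d/2})$ for each $s>0$.
\end{lem}

\begin{proof}
Put $R'=(1+\eps)R$. If $\mu$ is TB and $\eps\le1$, then $g_{\mu_{R'}-\mu_R}$ is bounded and vanishes outside a set of volume $O(\eps R^d+R^{d-1})$. If $\mu\ge0$ and $\gamma_\mu$ exists, then
\[
 \|\mu_{R'}-\mu_R\|_2^2\le\|\mu_{R'}\|_2^2-\|\mu_R\|_2^2
 =\bigl((1+\eps)^d-1\bigr)\gamma_\mu(\phi)\,v_R+o(R^d).
\]
This proves the first assertion. For a shell regular $\mu$, summing over a geometric sequence of shells gives $[\mu]<\infty$. For each $\eps$, a distant ball $B_s(x)$ lies in $B_{R'}\setminus B_R$ with $R=|x|-s-1$. So $|\mu|(B_s(x))=o(|x|^{d/2})$ by \eqref{eq:basic}, and the last claim follows.
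\end{proof}

\subsection{Probabilistic tools}

If $\rho=\sum_p\eta_p$ is a sum of independent positive random measures, expanding the square gives
\begin{equation}\label{eq:second}
 \E\|\rho_R\|_2^2\le\|(\E\rho)_R\|_2^2+\sum_p\E\|(\eta_p)_R\|_2^2 .
\end{equation}
We use four standard facts. The first three can be found in \cite{BLM} for finitely many variables, and they extend to countably many by martingale or monotone convergence. In (T1) and (T2), $S$ is a real function of independent variables indexed by $p$.
\begin{enumerate}[label=(T\arabic*)]
\item (McDiarmid.) If $S$ is bounded and changes by at most $c_p$ when the $p$-th variable is changed, then $\pe(|S-\E S|>t)\le2\exp(-2t^2/\sum_pc_p^2)$.
\item (Efron--Stein.) If $S$ and the $S^{(p)}$ are square integrable functions of the variables, and $S^{(p)}$ does not depend on the $p$-th one, then $\Var S\le\sum_p\E(S-S^{(p)})^2$.
\item A sum $T$ of independent variables with values in $[0,b]$ and with $\E T=m<\infty$ satisfies $\Var T\le bm$ and $\pe(T>t)\le(\mathrm em/t)^{t/b}$.
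\item (Wiener \cite{Wi}.) A stationary nonnegative field $(U_k)_{k\in\Z^d}$ satisfies
\[
 \pe\Bigl(\sup_{n\ge0}\,(2n+1)^{-d}\sum_{|k|_\infty\le n}U_k>t\Bigr)\le C_d\,\frac{\E U_0}t .
\]
\end{enumerate}
If $m=\infty$ in (T3), then $T=\infty$ almost surely, by the three-series theorem and the zero--one law.

\section{Window comparison and truncation}\label{sec:window}

In this section $\mu$ is shell regular and satisfies \eqref{W}. We write
\[
 D_R=\gamma^{(R)}_\mu*\kappa+e_R(M-\kappa),\qquad\text{so that}\qquad\Delta_R=\gamma^{(R)}_{\mu_\Theta}-D_R .
\]

\begin{prop}\label{prop:compact}
Suppose that $\|\Theta\|_1\le L$ and that $\Theta$ is supported in $B_L$. Then $\Delta_R(f)\to0$ almost surely for each test function $f$.
\end{prop}

\begin{proof}
For a restriction $\sigma$ of $\mu$ we have $|\sigma|_{|\Theta|}(B_1(x))\le L|\sigma|(B_{L+1}(x))$. Hence, for every realization,
\begin{equation}\label{eq:det}
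 \bigl\||\sigma|_{|\Theta|}\bigr\|_2\le C_L\|\sigma\|_2 .
\end{equation}
Let $S_R=\bigl((\mu_R)_\Theta*\widetilde{(\mu_R)_\Theta}\bigr)(f)$. The measure $(\mu_\Theta)_R-(\mu_R)_\Theta$ is dominated by $|\sigma|_{|\Theta|}$, where $\sigma=\mu_{R+L}-\mu_{R-L}$. By shell regularity, \eqref{eq:det} and \eqref{eq:CS}, we obtain the first identity in
\begin{equation}\label{eq:window}
 \gamma^{(R)}_{\mu_\Theta}(f)=S_R/v_R+o(1),\qquad \E S_R=v_RD_R(f),
\end{equation}
with an error that is uniform over all realizations. The second identity follows by separating the diagonal pairs. Neither uses \eqref{W}.

Let $f$ vanish outside $B_r$ and put $s=r+2L$. Changing $\Theta_p$, for $p\in B_R$, changes $S_R$ by at most $c_p=4L^2\|f\|_\infty|\mu(p)|\,|\mu_R|(B_s(p))$. By \eqref{W}, Lemma~\ref{lem:shell} and \eqref{eq:CS},
\[
 \sum_{p\in B_R}c_p^2\lesssim\sup_{p\in B_R}|\mu(p)|\cdot\sup_x|\mu_R|(B_s(x))\cdot(|\mu_R|*\widetilde{|\mu_R|})(B_s)
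 =o\Bigl(\frac{R^{2d}}{\log\log R}\Bigr).
\]
Apply (T1) to the real and imaginary parts. For each $\delta>0$ and all large $R$, it gives
\[
 \pe(|S_R-\E S_R|>\delta R^d)\le(\log R)^{-2}.
\]
By the Borel--Cantelli lemma, $S_R-\E S_R=o(R^d)$ almost surely along $R_n=(1+\eps)^n$, for every rational $\eps\in(0,1)$. For $R_n\le R\le R_{n+1}$, \eqref{eq:det} and \eqref{eq:CS} give the deterministic bound
\[
 |S_R-S_{R_n}|\lesssim R_n^{d/2}\,\|\mu_{R_{n+1}}-\mu_{R_n}\|_2,
\]
with a constant independent of $\eps$. The means obey the same bound. Letting $\eps\to0$ and using shell regularity, we get $S_R-\E S_R=o(R^d)$ along all radii.
\end{proof}

For a general mark and an integer $L\ge1$, put
\[
 \Theta^L=\one_{\{\|\Theta\|_1\le L\}}\,\Theta|_{B_L},\qquad
 A^L=|\Theta-\Theta^L|=|\Theta|-|\Theta^L|,\qquad \rho^L=|\mu|_{A^L}.
\]
The positive marks $A^L$ decrease to zero. Under \eqref{M}, dominated convergence gives
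\begin{equation}\label{eq:small}
 \mathcal N(A^L)\longrightarrow0,\qquad\text{where}\qquad
 \mathcal N(A)=\E\|A\|_1+\bigl(\E\|A\|_2^2\bigr)^{1/2}.
\end{equation}

\begin{lem}\label{lem:trunc}
If \eqref{M} holds and $[\rho^L]\to0$ almost surely, then all the conclusions of Theorem~\ref{thm:main} hold.
\end{lem}

\begin{proof}
We have $|\mu|_{|\Theta|}=|\mu|_{|\Theta^L|}+\rho^L$. So $H=[\,|\mu|_{|\Theta|}]$ is almost surely finite, by \eqref{eq:det}. This gives local finiteness and the uniform translation bound. By \eqref{eq:CS}, $M$ is TB. Hence $\{D_R\}$ is uniformly TB too.

Let $\kappa^L$, $M^L$ and $D_R^L$ correspond to $\Theta^L$, and fix a test function $f$. By \eqref{eq:small}, $\|\kappa-\kappa^L\|_1\to0$, and by \eqref{eq:CS}, $|(M-M^L)(f)|\lesssim\E(\|\Theta\|_2\|A^L\|_2)\to0$. Therefore $\sup_R|D_R(f)-D^L_R(f)|\to0$. Proposition~\ref{prop:compact} and \eqref{eq:cont} give, almost surely for all $L$,
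\[
 \limsup_{R\to\infty}|\Delta_R(f)|\le2C_fH\,[\rho^L]+\sup_R|D_R(f)-D_R^L(f)| .
\]
Let $L\to\infty$. Since $\{\Delta_R\}$ is uniformly TB, vague convergence and convergence in $\mathcal S'(\R^d)$ follow on a single event of probability one.
\end{proof}

\section{Tail estimates}\label{sec:tails}

We now verify the hypothesis of Lemma~\ref{lem:trunc}. It involves only $|\mu|$, so in this section $\mu\ge0$. We write $w_p=\mu(p)$, and $A$ denotes a positive mark.

\subsection{A maximal inequality for TB backgrounds}

A unit cube may contain arbitrarily many atoms. We choose one of them at random in each cube. The marks of the chosen atoms form a stationary field, and convexity brings the estimate back to $\mu$.

\begin{prop}\label{prop:A}
Let $0<T=\sup_{l\in\Z^d}\mu(Q+l)<\infty$. Then $\E[\mu_A]_*\le C_d\,T\,\mathcal N(A)$.
\end{prop}

\begin{proof}
All constants in this proof depend only on $d$. For $F:\Z^d\to[0,\infty]$ put
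\[
 F^*=\sup_{n\ge0}\Bigl((2n+1)^{-d}\sum_{|k|_\infty\le n}F(k)^2\Bigr)^{1/2}.
\]
Let $X_l$ consist of the sites in $Q+l$ and one extra index, which has weight $T-\mu(Q+l)$ and its own independent mark. Put $\theta_p(k)=A_p(2Q+k)$, and let $\theta$ be a generic copy. For a site $p\in Q+l$ we have $\tau_pA_p(Q+k)\le\theta_p(k-l)$. Hence
\[
 \mu_A(Q+k)\le F(k):=\sum_l\sum_{p\in X_l}w_p\,\theta_p(k-l),
\]
and $[\mu_A]_*\lesssim F^*$ by \eqref{eq:basic}.

Choose indices $I_l\in X_l$ with $\pe(I_l=p)=w_p/T$, independently of each other and of the marks, and set $G(k)=\sum_l\theta_{I_l}(k-l)$. If $\mathcal F$ is the sigma-algebra of the marks, then $F=T\,\E[G\mid\mathcal F]$. By Minkowski's inequality, $F^*\le T\,\E[G^*\mid\mathcal F]$.

Conditioning on $(I_l)_l$ shows that the $\theta_{I_l}$ are independent copies of $\theta$. So $G$ is stationary, and
\[
 \E\,G(0)^2\le\Bigl(\sum_k\E\,\theta(k)\Bigr)^2+\sum_k\E\,\theta(k)^2\lesssim\mathcal N(A)^2 .
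\]
By (T4), $\pe(G^*>t)\lesssim\mathcal N(A)^2/t^2$. Integrating the minimum of this bound and $1$ gives $\E G^*\lesssim\mathcal N(A)$.
\end{proof}

\subsection{Bounded weights}

\begin{prop}\label{prop:B}
Suppose that $[\mu]<\infty$, that $w_p\le W$ for all $p$, and that
\[
 \E\int(1+|x|)^{d/2}(g_A+g_A^2)\,dx<\infty .
\]
Then almost surely $[\mu_A]\le C_\mu\,\mathcal N(A)$, where $C_\mu$ does not depend on $A$.
\end{prop}

\begin{proof}
It suffices to consider $R=2^j$. Put $s=\sqrt R$, $A'=A|_{B_s}$ and $A''=A-A'$.

\emph{The distant part.} By \eqref{eq:basic}, $\mu(B_{R+1}(-u))\lesssim R^d(1+|u|/R)^{d/2}$. Also,
\[
 \sum_pw_p^2\,\E\|(\tau_pA'')_R\|_2^2\le W\int_{|u|>s-1}\E g_A(u)^2\,\mu(B_{R+1}(-u))\,du .
\]
So \eqref{eq:second} and \eqref{eq:conv} give
\[
 \E[\mu_{A''}]_R^2\lesssim
 \Bigl(\int_{|u|>s}(1+|u|/R)^{d/2}\,d(\E A)(u)\Bigr)^2
 +\int_{|u|>s-1}(1+|u|/R)^{d/2}\,\E g_A(u)^2\,du .
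\]
The sum of $(1+2^{-j}|u|)^{d/2}$ over the $j\ge0$ with $2^{j/2}<|u|+1$ is $O((1+|u|)^{d/2})$. By the moment hypothesis, both integrals are therefore summable in $j$. Thus $[\mu_{A''}]_{R}\to0$ almost surely.

\emph{Removal of the large marks.} Put $t_p=(1+|p|)^{d/2}/w_p$. Since $\mu(B_R)\lesssim R^d$, summation over dyadic shells gives, for $t>0$,
\begin{equation}\label{eq:count}
 \#\{p:t_p\le t\}\le t\sum_{(1+|p|)^{d/2}\le Wt}\frac{w_p}{(1+|p|)^{d/2}}\lesssim t^2,
 \qquad\text{and hence}\qquad\sum_{t_p\ge t}t_p^{-4}\lesssim t^{-2}.
\end{equation}
It follows that $\sum_p\pe(\|A_p\|_2>t_p)\lesssim\E\|A\|_2^2<\infty$. So almost surely only finitely many sites have $\|A_p\|_2>t_p$.

\emph{The near part.} Only sites in $B_{2R}$ contribute to $(\mu_{A'})_R$, and the sums below run over these sites. In $L^2(\R^d)$ put
\[
 Y_p=w_p\one_{\{\|A_p\|_2\le t_p\}}\,g_{\tau_pA_p'},\qquad Y_p^0=Y_p-\E Y_p,\qquad
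 Z_j=\Bigl\|\sum_pY_p^0\Bigr\|^2 .
\]
By the previous step and \eqref{eq:basic}, almost surely
\[
 \|(\mu_{A'})_R\|_2\le\|\mu_{2R}\|_2\,\E\|A\|_1+\sqrt{Z_j}+O(1).
\]
Moreover, $\E Z_j\le W\mu(B_{2R})\,\E\|A\|_2^2$. It remains to prove that $Z_j-\E Z_j=o(2^{jd})$ almost surely, and for this it suffices that $\sum_j2^{-2jd}\Var Z_j<\infty$.

The variables $\|Y_p^0\|^2$ and $\langle Y_p^0,Y_q^0\rangle$, indexed by sites and by unordered pairs of distinct sites, are uncorrelated. Hence
\[
 \Var Z_j\le16\sum_p\E\|Y_p\|^4+2\sum_{p\ne q}\E\langle Y_p^0,Y_q^0\rangle^2 .
\]
For the first term, \eqref{eq:count} gives
\[
 \sum_j2^{-2jd}\sum_{|p|\le2^{j+1}}\E\|Y_p\|^4
 \lesssim\E\Bigl(\|A\|_2^4\sum_{p\in X:\,t_p\ge\|A\|_2}t_p^{-4}\Bigr)\lesssim\E\|A\|_2^2 .
\]
In the second term, each summand is at most $W^2w_pw_q(\E\|A\|_2^2)^2$, and it vanishes if $|p-q|>2s+2$. By \eqref{eq:basic}, this term is therefore at most a constant times
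\[
 \mu(B_{2R})\,\sup_x\mu_{2R}(B_{2s+2}(x))\lesssim R^d\,s^{d/2}R^{d/2}=R^{7d/4}.
\]
After division by $R^{2d}$, this is summable in $j$.
\end{proof}

\subsection{Unbounded weights}

\begin{lem}\label{lem:exp}
For all $K,\eps>0$ there is $a>0$ with the following property. Let $\rho=\sum_{n\ge1}\eta_n$ be a sum of independent positive random measures such that $\eta_n(B_R)\le Kh(R)$ for all $n$ and all $R\ge R_0$, where $R_0$ is deterministic. If $\limsup_R\E[\rho]_R^2<a^2$, then $[\rho]\le\eps$ almost surely.
\end{lem}

\begin{proof}
Let $R=2^j$ with $j$ large. In $\ell^2(\Z^d)$ put
\[
 Y_n(k)=R^{-d/2}(\eta_n)_R(Q+k),\qquad F_n=Y_1+\dots+Y_n,\qquad F=\sum_nY_n .
\]
Then $\|Y_n\|_{\ell^1}\le b:=2K/\log j$ and $\E\|F\|^2\le\alpha^2$, where $\alpha=C_da$. Fix $\delta>0$. As soon as $\delta/b\ge2$, (T3) gives
\[
 \pe(\|F\|_{\ell^\infty}>\delta)\le\sum_k\Bigl(\frac{\mathrm e\,\E F(k)}\delta\Bigr)^{\delta/b}
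 \le\Bigl(\frac{\mathrm e\alpha}\delta\Bigr)^{\delta/b}\le j^{-2},
\]
provided that $a$ is small in terms of $\delta$ and $K$.

Put $T_n=(2\langle Y_n,F_{n-1}\rangle+\|Y_n\|^2)\,\one_{\{\|F_{n-1}\|_{\ell^\infty}\le\delta\}}$, so that $0\le T_n\le3b\delta$. On the event $\|F\|_{\ell^\infty}\le\delta$ we have $\sum_nT_n=\|F\|^2$. The conditional means $\overline T_n=\E[T_n\mid Y_1,\dots,Y_{n-1}]$ satisfy
\[
 \sum_n\overline T_n\le2\langle\E F,F\rangle+\sum_n\E\|Y_n\|^2\le2\alpha\|F\|+\alpha^2 .
\]
Since $\mathrm e^t\le1+2t$ on $[0,1]$, the sequence $\exp\bigl(\sum_{i\le n}(T_i-2\overline T_i)/(3b\delta)\bigr)$ is a supermartingale that starts at $1$. By Fatou's lemma and Markov's inequality,
\[
 \sum_nT_n\le2\sum_n\overline T_n+6b\delta\log j
\]
outside an event of probability $j^{-2}$. So almost surely, for all large $j$,
\[
 \|F\|^2\le4\alpha\|F\|+2\alpha^2+12K\delta,\qquad\text{whence}\qquad\|F\|^2\le20\alpha^2+24K\delta .
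\]
Since $[\rho]_R\asymp\|F\|$, it remains to choose first $\delta$ and then $a$ small.
\end{proof}

\begin{prop}\label{prop:C}
Under \textup{(C)}, almost surely $[\rho^L]\to0$.
\end{prop}

\begin{proof}
Put $\eta_p=w_p\,\tau_p(A^L_p|_{B_{|p|/2}})$, $\rho'=\sum_p\eta_p$ and $\rho''=\rho^L-\rho'$. If $|p|>2R$, then $\eta_p(B_R)=0$. By \eqref{W} and the bound on $\|\Theta\|_1$, we thus have $\eta_p(B_R)\le Kh(R)$ for large $R$, with $K$ independent of $p$ and $L$. By \eqref{eq:second},
\[
 \E\|\rho'_R\|_2^2\le\|\mu_{2R}\|_2^2\,(\E\|A^L\|_1)^2+v_{2R}\,e_{2R}\,\E\|A^L\|_2^2\le C_\mu\,v_R\,\mathcal N(A^L)^2 .
\]
Given $\eps>0$, Lemma~\ref{lem:exp} and \eqref{eq:small} show that $[\rho']\le\eps$ almost surely when $L$ is large.

We claim that $[\rho'']=0$. For a positive measure $\sigma$ supported in $B_t$,
\[
 \int\frac{d\sigma(x)}{(1+|x|)^{d/2}}\lesssim\int_{B_{t+1}}\frac{g_\sigma(x)\,dx}{(1+|x|)^{d/2}}
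 \lesssim\|\sigma\|_2\sqrt{\log(2+t)} .
\]
Apply this to $\sigma=\tau_u\mu_{2|u|}$, with $t=3|u|$, and integrate against $\E|\Theta|$. We obtain
\[
 \E\int\frac{d\rho''(x)}{(1+|x|)^{d/2}}\lesssim\int(1+|u|)^{d/2}\sqrt{\log(2+|u|)}\;d(\E|\Theta|)(u)<\infty .
\]
The integral on the left is therefore almost surely finite, and dominated convergence gives $\rho''(B_R)=o(R^{d/2})$. The claim follows, because $\|\rho''_R\|_2\le\sqrt{v_1}\,\rho''(B_R)$.
\end{proof}

\section{The random autocorrelation and diffraction}\label{sec:auto}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In each case $\mu$ is shell regular, and \eqref{W} and \eqref{M} hold. Under (A), Proposition~\ref{prop:A} and \eqref{eq:small} give $\E[\rho^L]_*\to0$. Since $\rho^L$ decreases with $L$, it follows that $[\rho^L]\to0$ almost surely. Under (B) this follows from Proposition~\ref{prop:B} applied to $A^L$, and under (C) from Proposition~\ref{prop:C}. Lemma~\ref{lem:trunc} completes the proof.
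\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
The family $\{\gamma_\mu^{(R)}\}$ is uniformly TB and $\kappa$ is finite. By dominated convergence, $\gamma^{(R)}_\mu*\kappa\to\gamma_\mu*\kappa$ vaguely, and hence in $\mathcal S'(\R^d)$. The Fourier transform of the limit is $|\varphi_\Theta|^2\widehat{\gamma_\mu}$, by the convolution theorem \cite[Ch.~8]{BG}.

For each $\lambda_0$, Plancherel's theorem gives
\[
 \int|\widehat\Theta(\lambda)|^2\,|\widehat{\one_{B_1}}(\lambda-\lambda_0)|^2\,d\lambda\le\|\Theta\|_2^2 .
\]
So $\E|\widehat\Theta|^2\,m_d$ is TB, and Fubini's theorem shows that it is the Fourier transform of $M$. Thus $\widehat{M-\kappa}=\Var(\widehat\Theta)\,m_d$, and (i) follows from \eqref{eq:main}.

If $M=\kappa$, then almost surely $\widehat\Theta=\varphi_\Theta$ almost everywhere, so $\Theta=\E\Theta$. In (ii) we can therefore choose $f\in C_c(\R^d)$ with $(M-\kappa)(f)\ne0$. By \eqref{eq:main}, the convergence of $\gamma^{(R)}_{\mu_\Theta}(f)$ would force that of $e_R$.

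In (iii), the measures $\kappa$ and $\gamma_\mu^{(R)}*\kappa$ have no atoms, and $M(\{0\})=c$. The last assertion of Theorem~\ref{thm:main}, with $f=\one_{\{0\}}$, gives
\[
 \frac1{v_R}\sum_{x\in B_R}|\mu_\Theta(\{x\})|^2-c\,e_R\longrightarrow0 .
\]
Substitute this in \eqref{eq:main} and take Fourier transforms.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:iff}]
If \eqref{M} holds, Corollary~\ref{cor:main} applies. Suppose that it fails. Put $\bar e=\limsup_Re_R>0$ and $W=\sup_p\mu(p)$. For integers $K,L\ge1$, let $\Theta'=\one_{\{\Theta(B_L)\le K\}}\Theta|_{B_L}$, with associated measures $\kappa'$, $M'$ and $D_R'$. By positivity and Proposition~\ref{prop:compact}, almost surely
\[
 [\mu_\Theta]^2\ge[\mu_{\Theta'}]^2=\limsup_{R\to\infty}D'_R(\phi).
\]
Since $\gamma^{(R)}_\mu\ge e_R\delta_0$, we have $D'_R(\phi)\ge e_RM'(\phi)=e_R\,\E\|\Theta'\|_2^2$. Jensen's inequality gives $M'(\phi)\ge\kappa'(\phi)$. Hence, by \eqref{eq:basic}, for $R\ge L$ we also have
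\[
 D'_R(\phi)\ge\frac{\|\mu_R*\E\Theta'\|_2^2}{v_R}
 \ge c_d\Bigl(\frac{\mu(B_R)}{v_R}\,\E\|\Theta'\|_1\Bigr)^2
 \ge c_d\Bigl(\frac{e_R}W\,\E\|\Theta'\|_1\Bigr)^2 .
\]
Take the upper limit in $R$, then let $K\to\infty$ and finally $L\to\infty$. Since $\bar e>0$ and one of the expectations in \eqref{M} is infinite, we get $[\mu_\Theta]=\infty$ almost surely. So either $\mu_\Theta$ is not locally finite, or $\gamma^{(R)}_{\mu_\Theta}(\phi)$ is unbounded.
\end{proof}

\section{Displacements without shell regularity}\label{sec:disp}

In this section $|\mu(p)|\le W$ for all $p$. We put $x_p=p+\xi_p$, $\rho=|\mu|_\xi$, $\bar\rho=\E\rho=|\mu|*P$ and $\kappa=P*\widetilde P$.

\begin{lem}\label{lem:dich}
If $[\bar\rho]=\infty$, then $[\rho]=\infty$ almost surely. If $[\bar\rho]<\infty$, then almost surely $[\rho]<\infty$ and $\gamma^{(R)}_{\mu_\xi}-\E\gamma^{(R)}_{\mu_\xi}\to0$ vaguely.
\end{lem}

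\begin{proof}
Let $[\bar\rho]=\infty$. If $\bar\rho(B_R)=\infty$ for some $R$, then $\rho(B_R)=\infty$ almost surely. Otherwise put $b=g_{\bar\rho_R}\in L^2$. The variable $\langle g_{\rho_R},b\rangle$ has mean $\|b\|^2$ and is a sum of independent terms in $[0,W\sqrt{v_1}\|b\|]$. By (T3) and Chebyshev's inequality,
\[
 \pe\bigl([\rho]_R<\tfrac12[\bar\rho]_R\bigr)\le\pe\bigl(\langle g_{\rho_R},b\rangle<\tfrac12\|b\|^2\bigr)\lesssim\|b\|^{-1}.
\]
Choose radii $R_n\to\infty$ with $[\bar\rho]_{R_n}\ge2^n$ and apply the Borel--Cantelli lemma.

Now let $[\bar\rho]<\infty$. By \eqref{eq:second}, $\E\|\rho_R\|_2^2\le\|\bar\rho_R\|_2^2+v_1W\bar\rho(B_R)\lesssim R^d$. Take measures $0\le\mu',\mu''\le|\mu|$ and a function $0\le f\in C_c(\R^d)$ supported in $B_r$, and put
\[
 S_R=\bigl((\mu'_\xi)_R*\widetilde{(\mu''_\xi)_R}\bigr)(f).
\]
Let a superscript $(p)$ indicate that the site $p$ is omitted. Then
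\[
 0\le S_R-S_R^{(p)}\le\|f\|_\infty\,|\mu(p)|\,\one_{B_R}(x_p)\,\bigl(W+2\rho^{(p)}_R(B_r(x_p))\bigr).
\]
The measure $\rho^{(p)}$ is independent of $x_p$, and $\rho(B_R)$ has all moments. So (T2), (T3) and \eqref{eq:CS} give
\[
 \Var S_R\lesssim\int\bigl(1+\bar\rho_R(B_r(x))^2\bigr)\,d\bar\rho_R(x)
 \lesssim\bar\rho(B_R)+\|\bar\rho_R\|_2^3\lesssim R^{3d/2}.
\]
The same bound holds for the left limit $S_{R-}$, which corresponds to the open ball.

We now argue as in the Glivenko--Cantelli theorem. The function $\E S_R$ is nondecreasing, right continuous and $O(R^d)$. Hence $[2^j,2^{j+1}]$ has a partition by $O(j)$ points $R_i$ such that $\E S_{R_{i+1}-}-\E S_{R_i}\le2^{jd}/j$. Outside an event of probability $O(j^32^{-jd/2})$, all the variables $S_{R_i}$ and $S_{R_i-}$ lie within $2^{jd}/j$ of their means. Since $S_R$ is nondecreasing, we then have $|S_R-\E S_R|\le2\cdot2^{jd}/j$ on the whole interval. Thus $S_R-\E S_R=o(R^d)$ almost surely.

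Taking $\mu'=\mu''=|\mu|$ and $f=\phi$ gives $[\rho]<\infty$. So both families in the statement are uniformly TB. Since $\mu$ is a linear combination of four measures between $0$ and $|\mu|$, their difference tends to zero at each fixed $f\in C_c(\R^d)$, and therefore vaguely.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mean}]
By Lemma~\ref{lem:dich}, it suffices to show that, almost surely, the existence of $\gamma_{\mu_\xi}$ implies $[\rho]<\infty$. For $\mu\ge0$ this follows by testing against $\phi$. If $P$ has no atoms, then almost surely the differences $x_p-x_q$, over ordered pairs with $p\ne q$, are nonzero and distinct. Indeed, each coincidence is a nontrivial linear relation between independent non-atomic vectors. Hence $|\gamma^{(R)}_{\mu_\xi}|=\gamma^{(R)}_\rho$ whenever $\rho$ is locally finite. By the uniform boundedness principle, a vaguely convergent sequence has bounded total variation on $B_2$. So $\gamma^{(n)}_\rho(\phi)$ is bounded over the integers $n\ge1$, and $[\rho]<\infty$.
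\end{proof}

To apply this criterion we need the autocorrelation of the mean measure.

\begin{lem}\label{lem:smooth}
Suppose that $\gamma_\mu$ exists, that $[\mu]<\infty$, and that $P$ is absolutely continuous with $\E|\xi|^{d/2}<\infty$. Then $\gamma_{\mu*P}=\gamma_\mu*\kappa$.
\end{lem}

\begin{proof}
The space $C_c(\R^d)$ is dense in $L^1((1+|u|)^{d/2}du)$. By \eqref{eq:conv} and \eqref{eq:cont}, we may assume that $P$ has a continuous density $\chi$ supported in some $B_L$. Put $G=\mu*\chi$ and $G^R=\mu_R*\chi$. These functions agree on $B_{R-L}$, and $G^R$ vanishes outside $B_{R+L}$. We have $G^R*\widetilde{G^R}/v_R=\gamma^{(R)}_\mu*\kappa$, which tends to $\gamma_\mu*\kappa$. Since $\|Fm_d\|_2\le v_1\|F\|_{L^2}$, by \eqref{eq:CS} it suffices to show that $\|G\one_{B_R}-G^R\|_{L^2}=o(R^{d/2})$.

Put $I(R)=\int_{B_R}|G|^2$ and $J(R)=\int_{|x|>R-L}|G^R|^2$. With $c=(\gamma_\mu*\chi*\widetilde\chi)(0)$,
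\begin{equation}\label{eq:IJ}
 I(R-L)+J(R)=\|G^R\|_{L^2}^2=c\,v_R+o(R^d).
\end{equation}
By Fubini's theorem, for large $T$,
\[
 \int_T^{2T}J(R)\,dR\le2L\int_{B_{2T+L}}(|\mu|*\chi)^2\lesssim T^d .
\]
So for fixed $\eps\in(0,1)$, every interval $[T,(1+\eps)T]$ contains a radius $R$ with $J(R)\lesssim T^{d-1}/\eps$. At such radii, $I(R-L)=c\,v_R+o(R^d)$. Since $I$ is monotone and $\eps$ is arbitrary, $I(R)=c\,v_R+o(R^d)$ along all radii. Hence $I(R)-I(R-L)=o(R^d)$, and $J(R)=o(R^d)$ by \eqref{eq:IJ}. The norm to be estimated is at most the sum of the square roots of these two quantities.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:disp}]
For $\mu\ge0$, apply Lemma~\ref{lem:shell} and Corollary~\ref{cor:main} in case (B).

Let $P$ be absolutely continuous. If $P(B_L)\ge1/2$, then $\bar\rho_{R+L}(B_{L+1}(x))\ge\frac12g_{\mu_R}(x)$. So $[\mu]=\infty$ implies $[\bar\rho]=\infty$, and by Theorem~\ref{thm:mean} there is then almost surely no autocorrelation.

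Suppose that $[\mu]<\infty$. Then $[\bar\rho]<\infty$ by \eqref{eq:conv}. Put $\mathcal E=\sum_p|\mu(p)|^2\delta_p\le W|\mu|$. For $f\in C_c(\R^d)$, only the diagonal pairs contribute to $v_R(\E\gamma^{(R)}_{\mu_\xi}-\gamma^{(R)}_{\mu*P})(f)$, which therefore equals
\[
 \iint\Bigl(f(0)\,\mathcal E(B_R(-u))-f(u-u')\,\mathcal E\bigl(B_R(-u)\cap B_R(-u')\bigr)\Bigr)\,dP(u)\,dP(u').
\]
By \eqref{eq:basic}, a shell of radius $R$ and bounded width has $\mathcal E$-mass $O(R^{d-1/2})$. So for fixed $u$ and $u'$, both masses in the integrand equal $v_Re_R+o(R^d)$. Both are also $O(R^d(1+|u|)^{d/2})$. Dominated convergence and Lemma~\ref{lem:smooth} give
\[
 \E\gamma^{(R)}_{\mu_\xi}(f)=(\gamma_\mu*\kappa)(f)+e_R\,(\delta_0-\kappa)(f)+o(1).
\]
Since $\kappa\ne\delta_0$, these means converge vaguely if and only if $\bE$ exists. Theorem~\ref{thm:mean} concludes the proof.
\end{proof}

\section{Some examples}\label{sec:ex}

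Throughout this section, $\omega$ is a fixed unit vector.

\subsection{Sharpness of the moments and of the weight growth}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}\textup{(i)}]
Choose points $y_n$ with $\mu(B_1(y_n))\ge2^n$, and let $P=\sum_{n\ge1}2^{-n}\delta_{-y_n}$. Then $\mu_\xi(B_1)$ is a sum of uniformly bounded independent nonnegative variables, and its mean is infinite. So it is almost surely infinite.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}\textup{(ii)} and \textup{(iii)}]
Both examples have the same form. We choose large numbers $t_n$ with $t_{n+1}\ge4t_n$, probabilities $\pi_n\le2^{-n}$, and positive measures $\nu_n$ with finite support in $\{n\le|x|\le t_n/4\}$ such that $\|\nu_n\|_2\lesssim t_n^{d/2}/n$. We set
\[
 \mu=\delta_{\Z^d}+\sum_{n\ge1}\tau_{-t_n\omega}\nu_n,\qquad
 P=\sum_{n\ge1}\pi_n\delta_{t_n\omega}+\Bigl(1-\sum_{n\ge1}\pi_n\Bigr)\delta_0,
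\]
placing the atoms of $\nu_n$ so that their translates avoid $\Z^d$. The added pieces lie in disjoint shells, and $[\mu-\delta_{\Z^d}]=0$. By \eqref{eq:cont}, which also applies to $f=\one_{\{0\}}$, we have $\gamma_\mu=\delta_{\Z^d}$ and $\bE=1$.

Every possible displacement leaves the atoms of the $n$-th piece at distance at least $n$ from the origin. The displaced lattice is almost surely locally finite by Proposition~\ref{prop:A}, and hence so is $\mu_\xi$. Say that an atom of the $n$-th piece \emph{returns} if its displacement is $t_n\omega$. In both cases we show that returning atoms force $[\mu_\xi]=\infty$, which excludes an autocorrelation.

For (ii), take $t_n$ large with $\psi(t_n)\le4^{-n}t_n^{d/2}$, and put $\pi_n=2^nt_n^{-d/2}$. Then $\E\psi(|\xi|)<\infty$. Let $\nu_n$ consist of $\lceil t_n^{d/2}/n\rceil$ unit atoms in $B_1((n+1)\omega)$. The number of returning atoms is binomial with mean at least $2^n/n$. By Chebyshev's inequality and the Borel--Cantelli lemma, it is almost surely at least $2^{n-1}/n$ for all large $n$. So $[\mu_\xi]_{n+2}\to\infty$.

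For (iii), take $t_n$ large with $\psi(t_n)\le2^{-n}t_n^{d/2}\sqrt{\log t_n}$, and put
\[
 T_n=\frac{t_n^{d/2}}{n^2\sqrt{\log t_n}}\ge t_n^{d/4},\qquad \pi_n=\frac1{T_n\log t_n}.
\]
Then $\pi_n\psi(t_n)\le n^22^{-n}$, so $\E\psi(|\xi|)<\infty$. For each $k\in\Z^d$ with $t_n^{1/8}\le|k|\le t_n^{1/4}$, let $\nu_n$ have $\lceil T_n|k|^{-d}\rceil$ atoms of weight $n|k|^{d/2}$ in $Q+k$. The sum of $|k|^{-d}$ over this range is comparable to $\log t_n$. Hence $\|\nu_n\|_2^2\lesssim n^2T_n^2\log t_n=t_n^d/n^2$, and $\nu_n$ has at least $c_d/\pi_n$ atoms. The weights are at most $nt_n^{d/8}\le t_n^{d/4}$, so \eqref{W} holds. The events that some atom of the $n$-th piece returns are independent and have probability at least $1-\mathrm e^{-c_d}$. Almost surely infinitely many of them occur, and a return to $Q+k$ gives $[\mu_\xi]_{2|k|}\gtrsim n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}\textup{(iv)}]
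For large $j$, choose positive integers $s_j\to\infty$ with $s_j^3\le\log j$ and $s_j^2\le\inf_{t\ge2^j}\psi(t)$. Put $n_j=\lceil s_j^{-2}\log j\rceil\ge s_j$. Divide $[2^j,2^{j+1}]$ into $s_j$ equal intervals. For each such interval $[a,b]$, place on the segment $(b-1/j,b]\,\omega$ a cluster of $n_j$ atoms with equal weights and total mass $\sqrt{v_b-v_a}$. These $s_j$ clusters form the $j$-th \emph{block}, and $\mu$ is the sum of the blocks.

The weights in the $j$-th block are $O(2^{jd/2}s_j^{3/2}/\log j)$, which gives the required bound. The diameters of the clusters tend to zero, the gaps between them tend to infinity, and $v_b-v_a=o(v_b)$. The squared masses telescope, so $\gamma_\mu=\delta_0$. Since $n_j\to\infty$, we have $\bE=0$.

Let $P$ be supported in $B_L$ and not a point mass. Then $\kappa(\{0\})<1$. Choose $\delta>0$ and $f\in C_c(\R^d)$ with $\one_{B_{3\delta}}\le f\le1$ and $\kappa(f)<1$. By \eqref{eq:window}, $\E\gamma^{(R)}_{\mu_\xi}(f)\to\kappa(f)$. By \eqref{eq:cont} and \eqref{eq:det}, the lower limit of $\gamma^{(R)}_{\mu_\xi}(f)$ is unaffected by changing finitely many displacements. The zero--one law and Fatou's lemma show that it is almost surely at most $\kappa(f)<1$.

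Now choose a ball $U$ of radius $\delta$ with $P(U)>0$, and fix an integer $m\ge1$. The blocks $j-m,\dots,j-1$ contain $o(\log j)$ atoms. So with probability $j^{-o(1)}$ all their displacements lie in $U$. These events are independent as $j$ runs through the multiples of $m$, and almost surely infinitely many occur. On such an event, with $j$ large, each cluster of these blocks still has diameter at most $3\delta$. For $R=2^j+L$ this gives
\[
 v_R\,\gamma^{(R)}_{\mu_\xi}(f)\ge v_{2^j}-v_{2^{j-m}} .
\]
Since $m$ is arbitrary, almost surely the upper limit of $\gamma^{(R)}_{\mu_\xi}(f)$ is at least $1$.
\end{proof}

\subsection{Signed weights}

The condition $[\mu]<\infty$ in Theorem~\ref{thm:disp} does not follow from the others.

\begin{exa}\label{ex:second}
Let $N=2^{n^2}$ with $n$ large. There are signs $\eps_1,\dots,\eps_N$ such that
\[
 \Bigl|\sum_{i=1}^{m-l}\eps_i\eps_{i+l}\Bigr|\le N^{3/4}\qquad\text{for all }1\le l<m\le N .
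\]
Indeed, for random signs and fixed $l$ the products are independent signs, so (T1) and a union bound apply. Put
\[
 \sigma_n=N^{-15/16}\sum_{i=1}^N\eps_i\,\delta_{(4^n+i/N)\omega},\qquad\mu=\sum_n\sigma_n .
\]
For every $R$, the measure $(\sigma_n)_R*\widetilde{(\sigma_n)_R}$ has total variation at most $3N^{-1/8}$, which is summable in $n$. Only finitely many pairs of distinct clusters lie within any given distance of each other. Hence $\gamma_\mu=0$ and $\bE=0$. However, $\|\sigma_n\|_1=2^{n^2/16}$, so $[\mu]=\infty$. By Theorem~\ref{thm:disp}, every nondegenerate Gaussian displacement almost surely destroys the autocorrelation.
\end{exa}

Finally, for signed weights the law in Theorem~\ref{thm:disp} cannot be arbitrary.

\begin{exa}\label{ex:dipole}
Let $d=2$ and $r_n=4^n$. On the circle $|x|=r_n$, within distance $1/n$ of $(r_n,0)$, place $r_n$ atoms of weight $1$ above the horizontal axis and $r_n$ atoms of weight $-1$ below it. A centered ball never separates the two groups. So $\gamma_\mu=0$, and clearly $\bE=0$ and $[\mu]<\infty$.

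Let $\xi$ be uniform on $\{(0,0),(0,1)\}$. Almost surely, the proportion of each group that moves tends to $1/2$. The ball of radius $R_n=\sqrt{r_n^2+1}$ contains the moved negative atoms of the $n$-th cluster but none of the moved positive ones. For $f\in C_c(\R^2)$ supported in $B_{1/2}$ with $f(0)=1$, it follows that $\gamma^{(R_n)}_{\mu_\xi}(f)\to1/(4\pi)$, whereas $\gamma^{(2r_n)}_{\mu_\xi}(f)\to0$.
\end{exa}

\begin{thebibliography}{99}
\bibitem{Fr} D.~Freedman, \emph{Another note on the Borel--Cantelli lemma and the strong law, with the Poisson approximation as a by-product}, Ann. Probab. \textbf{1} (1973), 910--925.
\end{thebibliography}

\end{document}
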